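\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{conj}{Conjecture}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}

\title{On a Theorem of Delcourt and Ferber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Towards a conjecture of Thomassen, Delcourt and Ferber proved that
every $10^{10}k^3\log n$-connected graph on $n$ vertices has a spanning
bipartite $k$-connected subgraph. We give a short, self-contained proof, which
needs only connectivity $100(k+\log n)$.
\end{abstract}

\section{Introduction}

A maximum cut of a graph keeps at least half of the edges at every vertex, as
Erd\H{o}s pointed out, and indeed at least half of the edges of every
edge-cut, as Thomassen pointed out. So both large minimum degree and large
edge-connectivity are inherited by some spanning bipartite subgraph.

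It is not known whether this is true of vertex-connectivity. A graph is
\emph{$k$-connected} if it has more than $k$ vertices and stays connected
whenever fewer than $k$ of them are deleted, and $\kappa(G)$ is the largest
$k$ for which $G$ is $k$-connected. In 1989 Thomassen \cite{T89} proposed the
following.

\begin{conj}\label{conj}
There is a function $f$ such that every graph $G$ with $\kappa(G)\ge f(k)$ has
a spanning bipartite $k$-connected subgraph.
\end{conj}

For graphs on $n\ge2$ vertices, Delcourt and Ferber \cite{DF} showed that
connectivity $10^{10}k^3\log n$ suffices. Yuster \cite{Y} lowered this to
$22k^2\log_2 n$, and Gutin, Hao and Zhou \cite{GHZ} to $O(k\log(n/k))$. These
three proofs share a plan. They take an extremal partition into large
bipartite $k$-connected graphs and single vertices, select edges leaving each
part, flip the parts at random, and descend through small separators until
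several parts can be merged. More recently, Christoph, Hunter and Sudakov
\cite{CHS} used their thinning--sprinkling technique for random vertex sets to
show that a constant fraction of the connectivity can be kept once
$\kappa(G)=\omega(\log n)$.

Our aim is a simple proof of the following theorem. Logarithms are natural
unless a base is shown.

\begin{thm}\label{thm:main}
Let $k$ be a positive integer and let $G$ be a graph on $n$ vertices with
$\kappa(G)\ge 100(k+\log n)$. Then $G$ has a spanning bipartite $k$-connected
subgraph.
\end{thm}

As $100(k+\log n)\le 10^{10}k^3\log n$ for $n\ge2$, this contains the theorem
of Delcourt and Ferber. It is an explicit form of the bound in \cite{CHS}, so
the contribution here is the proof. The constant is chosen for convenience, and
Conjecture \ref{conj} remains open.

We show that, unless $G$ is nearly bipartite already, a uniformly random
$2$-coloring works. The argument follows a single quantity, the expected number
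of \emph{pieces} of a random vertex set in the bipartite double cover of $G$.
It needs no extremal partition, separator descent, exposure in rounds or
concentration inequality, and none of the theorems of Mader, Menger and
K\H{o}nig. The idea of approaching the problem by vertex sampling, and the
thinning step that ends our proof, appear in \cite{CHS}. Other sources are
named where they are used.

\section{Preliminary Tools}

We need three lemmas. We write $N[v]$ for the set consisting of $v$ and its
neighbors, $N[U]$ for $\bigcup_{u\in U}N[u]$, and $S+v$ and $S-v$ for
$S\cup\{v\}$ and $S\setminus\{v\}$. Throughout, $K$ is a positive integer.

\subsection{The Double Cover}

The \emph{bipartite double cover} of $G$ has two copies $v_0,v_1$ of every
vertex $v$ of $G$, and the two edges $u_0v_1,u_1v_0$ for every edge $uv$ of
$G$. Choosing one copy of every vertex amounts to $2$-coloring $G$, and the
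chosen copies induce the graph of bichromatic edges.

\begin{lem}\label{lem:cover}
If $\kappa(G)\ge K+2k$ and $G$ has no spanning bipartite $k$-connected
subgraph, then the bipartite double cover $\Gamma$ of $G$ is $K$-connected.
\end{lem}

\begin{proof}
Let $Y$ be a set of fewer than $K$ vertices of $\Gamma$, and let $Z$ be the set
of vertices of $G$ with a copy in $Y$. Then $G-Z$ is $k$-connected, and every
vertex of $G$ has at least $2k$ neighbors in $G-Z$. If $G-Z$ were bipartite, we
could attach each vertex of $Z$ to $k$ neighbors on one side of it, and the
result would be spanning, bipartite and $k$-connected. So $G-Z$ is connected
and has an odd cycle, and any two of its vertices, equal or not, are joined by
walks of both parities. The copies of these vertices therefore induce a
connected subgraph of $\Gamma-Y$. Every vertex of $\Gamma$ has a neighbor in
this subgraph, so $\Gamma-Y$ is connected.
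\end{proof}

\subsection{Counting Pieces}

The next notion comes from the greedy algorithm of Guha and Khuller \cite{GK}
for connected dominating sets. Let $\Gamma$ be any graph and let
$S\subseteq V(\Gamma)$. A vertex $w$ is \emph{undominated} if
$N[w]\cap S=\emptyset$. The \emph{pieces} of $S$ are the vertex sets of the
components of $\Gamma[S]$, together with the sets $\{w\}$ with $w$ undominated.
Let $q(S)$ be the number of pieces, and let $m_S(v)$ be the number of pieces
that meet $N[v]$. Note that $m_S(v)\ge1$, since either $N[v]$ meets $S$ or
$\{v\}$ is a piece.

Adding $v$ to $S$ replaces the pieces that meet $N[v]$ by a single piece: the
components among them fuse with $v$, and the undominated vertices among them
become dominated. All other pieces are unchanged. Hence
\begin{equation}\label{eq:drop}
q(S)-q(S+v)=m_S(v)-1\ge0 .
\end{equation}

\begin{lem}\label{lem:swap}
If $x$ and $y$ are distinct non-adjacent vertices outside a set $R$, then
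\[
q(R+x)+q(R+y)\le q(R)+q(R+x+y).
\]
\end{lem}

\begin{proof}
By \eqref{eq:drop}, we must show that $m_{R+y}(x)\le m_R(x)$. The only new
piece of $R+y$ is the component containing $y$. If it meets $N[x]$, then,
because $y\notin N[x]$, it has absorbed a piece of $R$ that met $N[x]$.
\end{proof}

\subsection{Main Technical Lemma}

Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn \cite{CGGHK} showed that
a random vertex set in a highly connected graph is likely to induce a connected
graph; see \cite{CHS} for a second proof. We need a version in expectation,
which we prove directly. We differentiate as in Russo's formula \cite{R}, and
bound the derivative by a local modification in the spirit of Aizenman and
Grimmett \cite{AG}.

\begin{lem}\label{lem:main}
Let $\Gamma$ be $K$-connected, and let $S_p$ contain each vertex of $\Gamma$
independently with probability $p\in(0,1)$. Then
\[
\E\,q(S_p)-1\le |V(\Gamma)|\,e^{-Kp^2/4}.
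\]
\end{lem}

\begin{proof}
Let $g(p)=\E\,q(S_p)-1$. This is a polynomial with $g(0)=|V(\Gamma)|-1$, so it
suffices to prove that $g'(p)\le-Kp\,g(p)/2$.

We consider triples $(S,C,v)$, where $C$ is a piece of $S$ and $v$ is a vertex,
and give such a triple the weight $\Pr(S_p=S)$. Call it a \emph{contact} if
$N[v]$ meets both $C$ and another piece of $S$. Let $W$ be the total weight of
the contacts. The expectation of $q$ is affine in the inclusion probability of
each single vertex, so the chain rule and \eqref{eq:drop} give
\begin{equation}\label{eq:derivative}
-g'(p)=\sum_v\E\big[q(S_p-v)-q(S_p+v)\big]
\ge\sum_v\E\big[m_{S_p}(v)-1\big]\ge \frac W2,
\end{equation}
where the last step uses $m-1\ge m/2$ for $m\ge2$.

Call $(S,C,v)$ a \emph{near-contact} if there is a vertex $u\notin S$ such that
$(S+u,C+u,v)$ is a contact and $u$ is the only vertex of $C+u$ in $N[v]$. This
contact determines $u$, and hence the near-contact. So the near-contacts have
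total weight at most $\frac{1-p}{p}W$.

We claim that \emph{if $q(S)\ge2$ and $C$ is a piece of $S$, then $(S,C,v)$ is
a contact or a near-contact for at least $K$ vertices $v$.} If $C=\{w\}$ with
$w$ undominated, then each of the at least $K$ neighbors $v$ of $w$ gives a
contact, since either $N[v]$ meets $S$ or $\{v\}$ is a piece. If $C$ is a
component, let
\[
U=\{u: C\text{ is the only piece that meets }N[u]\}.
\]
Then $C\subseteq U$, while the other pieces are disjoint from $N[U]$. Thus
$N[U]\setminus U$ separates $\Gamma$, and has at least $K$ vertices. Let $v$ be
one of them, and let $u\in U$ be a neighbor of $v$. As $v\notin U$, the set
$N[v]$ meets a piece other than $C$. If it also meets $C$, we have a contact.
If it does not, then $u\notin C$, and so $u\notin S$ by the definition of $U$.
Adding $u$ to $S$ turns $C$ into $C+u$ and changes no other piece, so we have a
near-contact. This proves the claim.

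Summing the claim over $S$ and $C$, and using \eqref{eq:derivative}, we obtain
\[
K\,g(p)\le W+\frac{1-p}{p}\,W=\frac Wp\le-\frac{2g'(p)}{p}. \qedhere
\]
\end{proof}

\section{Highly Connected Graphs}

It remains to apply Lemma \ref{lem:main} in the double cover. An independent
sample may contain both copies of a vertex, and we use Lemma \ref{lem:swap} to
correct this one pair at a time, as in the pipage rounding of Ageev and
Sviridenko \cite{AS}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K=\kappa(G)-2k\ge96(k+\log n)$. By Lemma \ref{lem:cover}, we may assume
that the bipartite double cover $\Gamma$ of $G$ is $K$-connected. Choose a
coloring $c:V(G)\to\{0,1\}$ and a set $T\subseteq V(G)$ uniformly and
independently at random. Let $H$ be the spanning bipartite subgraph of $G$
formed by the bichromatic edges, and let
\[
S^*=\{v_{c(v)}:v\in T\},
\]
so that $\Gamma[S^*]$ is isomorphic to $H[T]$.

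Each of the random sets $S_{1/4}$ and $S^*$ meets the pairs $\{v_0,v_1\}$
independently, with the following distributions:
\[
\begin{array}{c|cccc}
 & \emptyset & \{v_0\} & \{v_1\} & \{v_0,v_1\}\\ \hline
S_{1/4} & 9/16 & 3/16 & 3/16 & 1/16\\
S^* & 8/16 & 4/16 & 4/16 & 0
\end{array}
\]
Pass from the first row to the second one pair at a time. Conditioned on the
part $R$ of the set outside the current pair, the expectation of $q$ changes by
\[
\tfrac1{16}\big(q(R+v_0)+q(R+v_1)-q(R)-q(R+v_0+v_1)\big).
\]
This is at most $0$ by Lemma \ref{lem:swap}, as $v_0$ and $v_1$ are not
adjacent. Since $q\ge1$, Lemma \ref{lem:main} now gives
\[
\Pr\big(q(S^*)\ge2\big)\le\E\,q(S^*)-1\le\E\,q(S_{1/4})-1\le 2n\,e^{-K/64}.
\]

Finally, fix a coloring for which $H$ is not $k$-connected. Then some set $X$
of at most $k-1$ vertices separates two vertices $a,b\notin X$ in $H$. With
probability at least $2^{-k-1}$, the set $T$ contains $a$ and $b$ and avoids
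$X$. In that case $H[T]$ is disconnected, and so $q(S^*)\ge2$. Therefore
\[
\Pr(H\text{ is not $k$-connected})\le 2^{k+2}n\,e^{-K/64}
\le 2^{k+2}e^{-3k/2}n^{-1/2}\le\frac{2}{\sqrt n}<1,
\]
where we used $e^{3/2}>4$ and $n>\kappa(G)\ge100$. Hence $H$ is $k$-connected
for some coloring.
\end{proof}

\end{document}
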